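\documentclass{amsart}

\newcommand{\h}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\sap}[1]{\sigma_{\rm ap}(#1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Variance of operators and isometries of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna proved that bounded operators $a$ and $b$ on a complex Hilbert space have equal variances in all vector states if and only if $b=\alpha a+\beta1$, or $a$ is normal and $b=\alpha a^*+\beta1$, where $|\alpha|=1$. We give a short elementary proof. Mixing two vector states shows that $\inner{a\xi}{\xi}\mapsto\inner{b\xi}{\xi}$ is an isometry between the numerical ranges, and the two alternatives are the two kinds of isometries of the plane. The same method gives a short proof of his characterization of the Lipschitz functions of a normal operator.
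\end{abstract}

\maketitle

\section{Introduction and notation}

An operator $a$ on a Hilbert space has, in each state $\omega$, a mean $\omega(a)$ and a variance $D_\omega(a)=\omega(a^*a)-|\omega(a)|^2$. The means in vector states determine $a$. The variances do not, since they are unchanged if $a$ is translated by a scalar, multiplied by a number of modulus one or, when $a$ is normal, replaced by $a^*$. Magajna \cite[Theorem 2.3]{M} showed that these operations account for all of the ambiguity. His proof obtains a pointwise linear dependence from a polynomial expansion. Baire's theorem and a result on locally linearly dependent operators then lead to operators of rank one, and finally to a calculation with $2\times2$ matrices. A theorem of Stampfli is used for the normality.

In Section 2 we prove this theorem, in all dimensions at once, from two facts of Euclidean geometry: an affine map $\br^3\to\br^2$ is constant on some line through any given point, and an isometry between subsets of the plane is the restriction of a rigid motion, possibly reversing orientation. The first fact shows that a comparison of variances in vector states persists in mixtures of two such states (Lemma \ref{mix}). The variance in a mixture records the distance between the two means, so the second fact can be applied to the numerical ranges (Theorem \ref{main}).

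The decomposition of a state used in Lemma \ref{mix} is known. It is the rank two case of results of Petz and T\'oth \cite{PT} for one selfadjoint matrix and of L\'eka and Petz \cite{LP} for two. We prove it by the dimension count found in Petz and Virosztek \cite{PV}; the same picture underlies Davis's proof of the Toeplitz--Hausdorff theorem \cite{D}. Our contribution is to use this decomposition to compare two operators, which turns Magajna's theorem into a statement about isometries.

Section 3 is not needed for Theorem \ref{main}. There we apply Lemma \ref{mix} to the companion result \cite[Theorem 3.5]{M}, which says that the operators whose variances are dominated by a multiple of those of a normal operator $a$ are the Lipschitz functions of $a$. The proof in \cite{M} relies on Voiculescu's diagonalization modulo Hilbert--Schmidt operators. For selfadjoint $a$ and $b$, Geh\'er and Miheisi \cite{GM} gave a proof by differentiation of measures and deduced the selfadjoint case of Theorem \ref{main}. Our argument needs only the spectral theorem and Tonelli's theorem.

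Throughout, $\h$ is a nonzero complex Hilbert space, not necessarily separable, and $\bh$ is the algebra of bounded operators on $\h$. A unit vector $\xi$ defines the vector state $\omega_\xi(x)=\inner{x\xi}{\xi}$. We write $\sigma(a)$ for the spectrum of $a$ and $\sap{a}$ for its approximate point spectrum.

\section{Operators with equal variances}

\begin{de}
The \emph{variance} of $a\in\bh$ in a state $\omega$ is $D_\omega(a)=\omega(a^*a)-|\omega(a)|^2$. For a unit vector $\xi$ we put
$$D_\xi(a)=D_{\omega_\xi}(a)=\|a\xi\|^2-|\inner{a\xi}{\xi}|^2.$$
\end{de}

(In \cite{M} the function $\xi\mapsto D_\xi(a)$ is extended to all nonzero vectors by homogeneity, so nothing is lost by considering only unit vectors.)

\begin{re}\label{basic}
(i) Directly from the definition, $D_\xi(\alpha a+\beta1)=|\alpha|^2D_\xi(a)$ for $\alpha,\beta\in\bc$, and $D_\xi(a)-D_\xi(a^*)=\omega_\xi(a^*a-aa^*)$. In particular, $a$ and $a^*$ have the same variance at every unit vector exactly when $a$ is normal.

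(ii) If $\omega=t\omega_\xi+(1-t)\omega_\eta$ with $0\leq t\leq1$, then
\begin{equation}\label{total}
D_\omega(a)=tD_\xi(a)+(1-t)D_\eta(a)+t(1-t)|\omega_\xi(a)-\omega_\eta(a)|^2.
\end{equation}
This is the identity $t|z|^2+(1-t)|w|^2-|tz+(1-t)w|^2=t(1-t)|z-w|^2$ with $z=\omega_\xi(a)$ and $w=\omega_\eta(a)$.

(iii) Every distance preserving map $g$ from a nonempty set $S\subseteq\bc$ into $\bc$ has the form $g(z)=\alpha z+\beta$ or $g(z)=\alpha\overline{z}+\beta$, with $|\alpha|=1$. We recall the proof. The case of a single point is trivial. Otherwise, after translations and rotations of the domain and the range, $g$ fixes $0$ and some $r>0$. By polarization $g$ preserves the real inner product $\rea(z\overline{w})$. Taking $w=r$ gives $\rea g(z)=\rea z$, and therefore $\ima g(z)\ima g(w)=\ima z\ima w$ for all $z,w\in S$. Hence $\ima g(z)=\pm\ima z$, with a sign independent of $z$.
\end{re}

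\begin{lemma}\label{mix}
Let $a,b\in\bh$ satisfy $D_\xi(b)\leq D_\xi(a)$ for all unit vectors $\xi$. Then $D_\omega(b)\leq D_\omega(a)$ for every convex combination $\omega$ of two vector states.
\end{lemma}

\begin{proof}
We may assume that $\dim\h\geq2$. Let $\kk$ be a two-dimensional subspace containing the two vectors, and let $x_\kk$ denote the matrix of the compression of $x\in\bh$ to $\kk$ in a fixed orthonormal basis. For $r\in\br^3$ set
$$\rho_r=\frac12\begin{bmatrix}1+r_1&r_2-ir_3\\ r_2+ir_3&1-r_1\end{bmatrix},\qquad \varphi_r(x)=\tr(\rho_rx_\kk).$$
The $\rho_r$ are all the selfadjoint $2\times2$ matrices of trace one, and $\det\rho_r=(1-|r|^2)/4$. So the points of the unit sphere correspond to the projections of rank one, and the functionals $\varphi_r$ with $|r|=1$ are precisely the states given by unit vectors of $\kk$. As $r\mapsto\varphi_r$ is affine, $\omega=\varphi_p$ for a point $p$ of the closed unit ball.

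The affine map $r\mapsto\varphi_r(b)$ from $\br^3$ to $\bc=\br^2$ is constant on some line through $p$. This line meets the ball in a segment, possibly a single point, which contains $p$ and has its ends on the sphere. Thus there are unit vectors $\zeta,\zeta'\in\kk$ and $s\in[0,1]$ such that
$$\omega=s\omega_\zeta+(1-s)\omega_{\zeta'}\qquad\text{and}\qquad\omega_\zeta(b)=\omega_{\zeta'}(b).$$
For this decomposition the last term of (\ref{total}) vanishes for $b$ and is nonnegative for $a$. Hence
\[D_\omega(b)=sD_\zeta(b)+(1-s)D_{\zeta'}(b)\leq sD_\zeta(a)+(1-s)D_{\zeta'}(a)\leq D_\omega(a).\qedhere\]
\end{proof}

\begin{theorem}[Magajna]\label{main}
Let $a,b\in\bh$. Then $D_\xi(b)=D_\xi(a)$ for all unit vectors $\xi\in\h$ if and only if, for some $\alpha,\beta\in\bc$ with $|\alpha|=1$, either $b=\alpha a+\beta1$, or $a$ is normal and $b=\alpha a^*+\beta1$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Remark \ref{basic}(i). Suppose that the variances agree. Given unit vectors $\xi$ and $\eta$, let $\omega=\frac12(\omega_\xi+\omega_\eta)$. Lemma \ref{mix}, applied in both directions, gives $D_\omega(b)=D_\omega(a)$. Expanding both sides by (\ref{total}) and cancelling the variances at $\xi$ and $\eta$, we obtain
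$$|\omega_\xi(b)-\omega_\eta(b)|=|\omega_\xi(a)-\omega_\eta(a)|.$$
So $\omega_\xi(a)\mapsto\omega_\xi(b)$ is a well-defined distance preserving map on the numerical range of $a$. By Remark \ref{basic}(iii) there are $\alpha,\beta\in\bc$ with $|\alpha|=1$ such that either $\omega_\xi(b)=\omega_\xi(\alpha a+\beta1)$ for all $\xi$, or $\omega_\xi(b)=\omega_\xi(\alpha a^*+\beta1)$ for all $\xi$. Since an operator on a complex Hilbert space is determined by its quadratic form, $b=\alpha a+\beta1$ or $b=\alpha a^*+\beta1$. In the latter case $D_\xi(a^*)=D_\xi(b)=D_\xi(a)$ for all $\xi$, so $a$ is normal by Remark \ref{basic}(i).
\end{proof}

\section{Domination of variances}

For a unit vector $\xi$ and $\lambda\in\bc$ the Pythagorean theorem gives
\begin{equation}\label{pyth}
\|(a-\lambda1)\xi\|^2=D_\xi(a)+|\omega_\xi(a)-\lambda|^2.
\end{equation}
The function $f$ in the next proposition, and its Lipschitz property, appear in \cite[3.3, 3.4]{M}. The additional inequality (\ref{dom}) is what shortens the argument.

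\begin{pr}\label{lip}
Let $a,b\in\bh$ satisfy $D_\xi(b)\leq D_\xi(a)$ for all unit vectors $\xi$. Then there is a function $f:\sap{a}\to\bc$ such that
\begin{equation}\label{dom}
\|(b-f(\lambda)1)\xi\|\leq\|(a-\lambda1)\xi\|\qquad(\lambda\in\sap{a},\ \xi\in\h).
\end{equation}
Moreover, $|f(\lambda)-f(\mu)|\leq|\lambda-\mu|$ for all $\lambda,\mu\in\sap{a}$.
\end{pr}

\begin{proof}
For $\lambda\in\sap{a}$ choose unit vectors $\eta_n$ with $\|(a-\lambda1)\eta_n\|\to0$. By (\ref{pyth}) we have $\omega_{\eta_n}(a)\to\lambda$ and $D_{\eta_n}(a)\to0$, hence also $D_{\eta_n}(b)\to0$. After passing to a subsequence, $\omega_{\eta_n}(b)$ has a limit, which we call $f(\lambda)$.

Let $\xi$ be a unit vector and $0<t<1$. Apply Lemma \ref{mix} to $t\omega_\xi+(1-t)\omega_{\eta_n}$, expand by (\ref{total}), let $n\to\infty$ and divide by $t$. The result is
$$D_\xi(b)+(1-t)|\omega_\xi(b)-f(\lambda)|^2\leq D_\xi(a)+(1-t)|\omega_\xi(a)-\lambda|^2.$$
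Letting $t\to0$ and using (\ref{pyth}) we get (\ref{dom}). Finally, for $\mu\in\sap{a}$ the triangle inequality and (\ref{dom}) with $\xi=\eta_n$ give
\[|f(\lambda)-f(\mu)|\leq\|(a-\lambda1)\eta_n\|+\|(a-\mu1)\eta_n\|\longrightarrow|\lambda-\mu|.\qedhere\]
\end{proof}

The following lemma is a form of Putnam's theorem \cite{P} that, for normal $a$, the ranges of the operators $a-\mu1$ $(\mu\in\bc)$ have only $0$ in common. Range arguments of this kind are familiar from the theory of normal derivations (cf.\ \cite{JW}). We include a proof along standard lines.

\begin{lemma}\label{put}
Let $a,c\in\bh$, with $a$ normal. If $\|c\xi\|\leq\|(a-\lambda1)\xi\|$ for all $\lambda\in\sigma(a)$ and $\xi\in\h$, then $c=0$.
\end{lemma}

\begin{proof}
Let $\mu\in\bc$ and $\varepsilon>0$, and put $h=(a-\mu1)^*(a-\mu1)+\varepsilon1$. If $\lambda$ is a point of $\sigma(a)$ nearest to $\mu$, then $|z-\lambda|\leq2|z-\mu|$ for $z\in\sigma(a)$. Therefore $c^*c\leq(a-\lambda1)^*(a-\lambda1)\leq4h$, and so $\|h^{-1/2}c^*\|=\|ch^{-1/2}\|\leq2$.

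Fix a unit vector $\xi$ and let $\nu$ be the scalar spectral measure of $a$ at the vector $c^*\xi$. Then $\int(|z-\mu|^2+\varepsilon)^{-1}\,d\nu(z)=\|h^{-1/2}c^*\xi\|^2\leq4$, and monotone convergence yields
$$\int_{\sigma(a)}\frac{d\nu(z)}{|z-\mu|^2}\leq4\qquad(\mu\in\bc).$$
Integrate this in $\mu$, with respect to area measure $m$, over an open disc $U\supseteq\sigma(a)$. Since $m(U)<\infty$, while $\int_U|z-\mu|^{-2}\,dm(\mu)=\infty$ for every $z\in\sigma(a)$, Tonelli's theorem forces $\nu=0$. Thus $c^*\xi=0$ for every $\xi$.
\end{proof}

\begin{theorem}[Magajna]\label{normal}
Let $a,b\in\bh$, with $a$ normal, and let $\kappa>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $D_\xi(b)\leq\kappa D_\xi(a)$ for all unit vectors $\xi\in\h$;
\item[(ii)] $b=f(a)$ for a function $f$ on $\sigma(a)$ such that $|f(\lambda)-f(\mu)|\leq\sqrt{\kappa}\,|\lambda-\mu|$ for all $\lambda,\mu\in\sigma(a)$;
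\item[(iii)] $D_\omega(b)\leq\kappa D_\omega(a)$ for all states $\omega$ on $\bh$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling $b$ we may take $\kappa=1$. Assume (i). As $a$ is normal, $\sap{a}=\sigma(a)$, so Proposition \ref{lip} provides a function $f$ on $\sigma(a)$ with Lipschitz constant at most $1$. By the spectral theorem $\|(f(a)-f(\lambda)1)\xi\|\leq\|(a-\lambda1)\xi\|$ for $\lambda\in\sigma(a)$ and $\xi\in\h$. Together with (\ref{dom}) this shows that $c=\frac12(b-f(a))$ satisfies the hypothesis of Lemma \ref{put}. Hence $b=f(a)$, which proves (ii).

Now assume (ii); here we argue as in \cite{GM}. A state $\omega$ acts on continuous functions of $a$ as integration against a probability measure $\nu$ on $\sigma(a)$, and
$$D_\omega(f(a))=\frac12\iint|f(z)-f(w)|^2\,d\nu(z)\,d\nu(w)\leq\frac12\iint|z-w|^2\,d\nu(z)\,d\nu(w)=D_\omega(a).$$
This is (iii), of which (i) is a special case.
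\end{proof}

\end{document}
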